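# Degenerate limits of discrete series and restrictions of holomorphic modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degenerate limits of discrete series occur in the cohomology of Griffiths–Schmid manifolds. For $U(2,1)$, Carayol showed that the resulting classes are sums of cup products of classes coming from holomorphic and antiholomorphic modular forms. We determine the groups for which this happens. For every semisimple group of Hermitian type and every limit of discrete series, such products span the cuspidal cohomology in the top degree, with no change of level once the weights are large. For all other groups the corresponding products vanish. For orthogonal and quaternionic unitary groups we give a substitute: every class is the restriction of the Penrose transform of a holomorphic modular form on a unitary group.

---

An automorphic form whose archimedean component is a degenerate limit of discrete series contributes neither to the Betti cohomology nor to the coherent cohomology of a Shimura variety. It does contribute to the coherent cohomology of a Griffiths–Schmid manifold $\Gamma\backslash\Omega$, where $\Omega=G/T$ is the quotient of a semisimple group by a compact Cartan subgroup [GS]. These manifolds are in general not algebraic, and one would like to relate their cohomology to objects that are.

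Carayol [Ca1] found such a relation for anisotropic forms of $U(2,1)$. Holomorphic and antiholomorphic modular forms give classes of degree one on $\Gamma\backslash\Omega$. After passing to a finite covering, every class of degree two attached to the degenerate limit is a sum of their cup products. This raises the question of which groups have the same property. The totally degenerate limits were classified in [CK], and Kerr [Ke] studied the cup products for $Sp(4)$; see also [GGK]. The passage from modular forms to cohomology classes is a Penrose transform. It was constructed in [Ca2], [Ca3] for $SU(2,1)$, and by Liu and Shen [LS] for groups of Hermitian type, who also consider the resulting products. To our knowledge, the generation statement has been proved only in low rank.

We answer the question for all semisimple groups having a compact Cartan subgroup. Write $2d=\dim G/K$. A limit of discrete series determines a complex structure on $\Omega$ and a line bundle. The cohomology of this bundle vanishes above degree $d$, and its cuspidal part in degree $d$ is the multiplicity space of the representation. If $G/K$ is Hermitian, we prove that this space is spanned by cup products, whether or not the quotient is compact. If $G/K$ is not Hermitian, we prove that every product of classes attached to discrete series or their limits that lands in this bundle is zero.

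There is nevertheless a positive result for orthogonal and quaternionic unitary groups. A cup product is a restriction from $G\times G$ to the diagonal, and what matters is that $G/K$ is a real form of a Hermitian domain. The same holds for $SO(p,q)\subset SU(p,q)$ and $Sp(p,q)\subset SU(2p,2q)$. In each case the Penrose transform of a holomorphic form on the larger group has degree exactly $d$, and restriction gives all the classes. Among the totally degenerate limits, those of $SU(p,p)$, $SU(p+1,p)$ and $Sp(2n,\mathbb R)$ are thus reached by cup products, and those of $SO_0(2p,2p)$ and $SO_0(2p,2p+2)$ by restriction.

In §1 we describe the cohomology in degree $d$. In §2 we prove the vanishing theorem for cup products. The Penrose transform and its restriction are computed in §3, and §4 supplies the Poincaré series that we need. The generation theorems are proved in §5.

## 1. The cohomology attached to a limit of discrete series

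**(1.1)** Let $G$ be a connected linear semisimple real Lie group, possibly with compact factors. Let $K$ be a maximal compact subgroup and $T\subset K$ a maximal torus, which we assume to be a Cartan subgroup of $G$. Gothic letters denote complexified Lie algebras, acting on functions by right differentiation, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$.

Fix a positive system $\Phi^+=\Phi_c^+\sqcup\Phi_n^+$, with $s$ compact and $d$ noncompact roots and half-sum $\rho=\rho_c+\rho_n$. Let $\mathfrak n$ be the sum of the positive root spaces, and put $\mathfrak n_c=\mathfrak n\cap\mathfrak k$ and $X=G/K$.

We give $\Omega=G/T$ the invariant complex structure whose vectors of type $(0,1)$ are those of $\mathfrak n$. For a character $\mu$ of $T$, let $\mathcal L_\mu$ be the line bundle whose local holomorphic sections are the functions on $G$ of weight $\mu$ killed by $\mathfrak n$. For a torsion-free discrete subgroup $\Gamma$ we have

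$$H^q(\Gamma\backslash\Omega,\mathcal L_\mu)=H^q(\mathfrak n,V)_\mu, \tag{1}$$

where $V$ is the space of $K$-finite smooth functions on $\Gamma\backslash G$. Indeed, the Dolbeault complex gives this formula with the space $V^\infty$ of $T$-finite smooth functions in place of $V$. The Casimir operator of $K$, minus any scalar, is bijective on $V^\infty/V$. This quotient therefore has no $\mathfrak n_c$-cohomology, by the Casselman–Osborne lemma, and no $\mathfrak n$-cohomology, by the Hochschild–Serre spectral sequence.

All the cocycles we need come from the following remark.

**Lemma 1.** *Let $\mathfrak m\subset\mathfrak n$ be a $T$-stable subalgebra of codimension $r$, and let $\omega_{\mathfrak m}$ generate $\bigwedge^r(\mathfrak n/\mathfrak m)^*$. If a vector $v$ is killed by $\mathfrak m$, then $v\otimes\omega_{\mathfrak m}$ is a cocycle.*

*Proof.* Since $\mathfrak m$ is a subalgebra, the coboundary of $\omega_{\mathfrak m}$ has the form $\theta\wedge\omega_{\mathfrak m}$. We may take $\theta\in\mathfrak n^*$ of weight zero, so $\theta=0$. The coboundary of $v$ vanishes on $\mathfrak m$, so its product with $\omega_{\mathfrak m}$ is zero too. ∎

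**(1.2)** Let $\lambda$ be dominant for $\Phi^+$, possibly singular, with $\lambda-\rho$ a character of $T$. Put

$$\nu=\lambda+\rho_n-\rho_c .$$

Let $M$ and $M_c$ be the $T$-finite parts of

$$\operatorname{Hom}_{\mathfrak t+\mathfrak n}(U(\mathfrak g),\mathbb C_{\lambda+\rho})\quad\text{and}\quad\operatorname{Hom}_{\mathfrak t+\mathfrak n_c}(U(\mathfrak k),\mathbb C_{\lambda+\rho}),$$

and let $\mathcal Z^j$ be the derived Zuckerman functors from $T$ to $K$. We use the following results from [KV, Chapters V and XI].

(a) $\mathcal Z^jM=0$ for $j\ne s$. The module $\pi=\pi(\lambda,\Phi^+)=\mathcal Z^sM$ is zero if $\lambda$ is orthogonal to a compact simple root. Otherwise it is irreducible and unitary, with infinitesimal character $\lambda$. It depends only on the orbit of $(\lambda,\Phi^+)$ under the Weyl group $W_K$.

(b) Suppose $\pi\neq0$. Then $\nu$ is the highest weight of an irreducible $K$-module $V_\nu$, and $\mathcal Z^jM_c$ is $V_\nu$ for $j=s$ and zero otherwise. The restriction $M\to M_c$ induces a surjection $\pi\to V_\nu$, and $V_\nu$ occurs once in $\pi$. The highest weight of any $K$-type of $\pi$ is $\nu$ plus a sum of positive roots.

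We call the nonzero $\pi(\lambda,\Phi^+)$ *limits of discrete series*, including the discrete series themselves. Such a limit is *degenerate* if $\lambda$ is orthogonal to a compact root, and *totally degenerate* if $\lambda=0$.

For a $(\mathfrak g,K)$-module $V$, write $V[\nu]$ for the vectors of weight $\nu$ killed by $\mathfrak n_c$. Put $\omega=\omega_{\mathfrak n_c}$. For $v\in V[\nu]$, the cocycle $v\otimes\omega$ has degree $d$ and weight $\nu-2\rho_n=\lambda-\rho$.

**Proposition 1.** *For every $(\mathfrak g,K)$-module $V$, we have $H^q(\mathfrak n,V)_{\lambda-\rho}=0$ for $q>d$. If $\pi\ne0$, then*

$$\bigl(H^d(\mathfrak n,V)_{\lambda-\rho}\bigr)^*\simeq\operatorname{Hom}_{\mathfrak g,K}(V,\pi),$$

*and a homomorphism $u$ takes the value $u(v)\in\pi[\nu]\simeq\mathbb C$ on the class of $v\otimes\omega$.*

*Proof.* Frobenius reciprocity gives the spectral sequence

$$\operatorname{Ext}^i_{\mathfrak g,K}(V,\mathcal Z^jM)\Longrightarrow\bigl(H_{i+j}(\mathfrak n,V)_{\lambda+\rho}\bigr)^* .$$

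By (a), the abutment vanishes below degree $s$ and equals $\operatorname{Hom}_{\mathfrak g,K}(V,\pi)$ in degree $s$. Poincaré duality identifies $H_j(\mathfrak n,V)_{\lambda+\rho}$ with $H^{s+d-j}(\mathfrak n,V)_{\lambda-\rho}$. This proves the vanishing and the isomorphism.

The spectral sequence maps to its analogue for $\mathfrak k$ and $M_c$. Hence the transpose of

$$V[\nu]=H_s(\mathfrak n_c,V)_{\lambda+\rho}\longrightarrow H_s(\mathfrak n,V)_{\lambda+\rho}$$

is composition with $\pi\to V_\nu$. Under Poincaré duality the displayed map is $v\mapsto[v\otimes\omega]$. ∎

**(1.3)** Suppose $\pi\neq0$. By a *lattice* we mean a torsion-free lattice which is cocompact or arithmetic. For such a $\Gamma$, let $\mathcal C$ be the space of cusp forms on $\Gamma\backslash G$ having the same Casimir eigenvalue as $\pi$. Cuspidality is an empty condition in the cocompact case. The module $\mathcal C$ is admissible and semisimple, and consists of bounded functions. We put

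$$H^d_{\rm cusp}(\Gamma)=H^d(\mathfrak n,\mathcal C)_{\lambda-\rho}.$$

When $\Gamma$ is cocompact, this is the whole of $H^d(\Gamma\backslash\Omega,\mathcal L_{\lambda-\rho})$. Indeed, by ellipticity on each $K$-type, the Casimir operator minus its eigenvalue on $\pi$ is bijective on the orthogonal complement of $\mathcal C$ in the $K$-finite smooth functions. That complement has no nonzero map to $\pi$, so (1) and Proposition 1 apply.

In general, consider a cocycle whose coefficients are $K$-finite and bounded together with all their derivatives. Orthogonal projection onto $\mathcal C$ gives it a class in $H^d_{\rm cusp}(\Gamma)$. For noncompact quotients, our generation statements refer to this class.

Let $\mathcal C_\pi$ be the $\pi$-isotypic part of $\mathcal C$, and put $\mathcal A(\Gamma)=\mathcal C_\pi[\nu]$. Its dimension is the multiplicity of $\pi$. By Proposition 1, the map $\varphi\mapsto[\varphi\,\omega]$ identifies $\mathcal A(\Gamma)$ with $H^d_{\rm cusp}(\Gamma)$. The class of a cocycle $\psi\,\omega$ corresponds to the orthogonal projection of $\psi$ on $\mathcal A(\Gamma)$. We obtain the following criterion.

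$(*)$ *Cocycles $\psi_i\,\omega$ span $H^d_{\rm cusp}(\Gamma)$ if and only if no nonzero element of $\mathcal A(\Gamma)$ is orthogonal to all the $\psi_i$.*

## 2. Cup products for groups not of Hermitian type

**(2.1)** The following lemma is the weight argument used by Schmid [Sc] and Williams [Wi]. We include it because we need it for degenerate limits as well.

**Lemma 2.** *Let $\sigma$ be a limit of discrete series with $H^q(\mathfrak n,\sigma)_\mu\ne0$. Then $\sigma=\pi(\mu+\rho,\Psi)$ for a positive system $\Psi$ such that $\mu+\rho$ is $\Psi$-dominant and*

$$q=|\Phi_c^+\smallsetminus\Psi|+|\Phi_n^+\cap\Psi| .$$

*Proof.* Apply the Hochschild–Serre spectral sequence for $\mathfrak n_c\subset\mathfrak n$, and then Kostant's theorem. We obtain a $K$-type $\tau$ of $\sigma$, an element $\eta\in W_K(\tau+\rho_c)$ and a subset $Q\subset\Phi_n^+$, with sum $\langle Q\rangle$, such that

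$$\mu=\eta-\rho_c-\langle Q\rangle,\qquad q=|Q|+\#\{\alpha\in\Phi_c^+:(\eta,\alpha)<0\}.$$

Write $\sigma=\pi(\Lambda,\Psi)$. After conjugating this pair by $W_K$, we may assume that $\eta$ is dominant for $\Psi_c$. By (1.2)(b), $\eta=\Lambda+\rho_n(\Psi)+A$, where $A$ is a sum of roots in $\Psi$. Therefore

$$\bigl(\Lambda-(\mu+\rho)\bigr)+\bigl(\rho_n(\Psi)-(\langle Q\rangle-\rho_n)\bigr)+A=0 .$$

By Casselman–Osborne, $\mu+\rho$ is Weyl conjugate to $\Lambda$, so the first term lies in the cone spanned by $\Psi$. The second term is the sum of the roots of $\Psi_n$ that do not belong to $Q\cup-(\Phi_n^+\smallsetminus Q)$. All three terms must therefore vanish. This gives $\Lambda=\mu+\rho$ and $Q=\Phi_n^+\cap\Psi$. ∎

**(2.2)** A class in $H^q(\Gamma\backslash\Omega,\mathcal L_\mu)$ is *attached to* $\sigma$ if it comes from $H^q(\mathfrak n,\sigma)_\mu$ through a homomorphism $\sigma\to C^\infty(\Gamma\backslash G)$.

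**Theorem 1.** *Suppose that $X$ is not Hermitian. Let $r\geq2$, and for $1\le i\le r$ let $c_i\in H^{q_i}(\Gamma\backslash\Omega,\mathcal L_{\mu_i})$ be attached to a limit of discrete series. If $\lambda=\rho+\sum\mu_i$ is dominant, then $c_1\cup\dots\cup c_r=0$.*

*Proof.* Suppose that the product is nonzero, and let $\Psi_i$ be given by Lemma 2. The weight

$$\sum_i(\mu_i+\rho)=\lambda+(r-1)\rho$$

is strictly dominant. Every positive root thus pairs positively with some $\mu_i+\rho$, and so belongs to some $\Psi_i$. Lemma 2 gives $\sum q_i\ge d$, while Proposition 1 gives $\sum q_i\leq d$. Equality forces each $\Psi_i$ to contain $\Phi_c^+$, and each root of $\Phi_n^+$ to belong to exactly one $\Psi_i$.

Since $X$ is not Hermitian, there is a noncompact simple factor $\mathfrak g_1=\mathfrak k_1\oplus\mathfrak p_1$ with $\mathfrak k_1$ semisimple. The highest weight $\beta$ of $\mathfrak p_1$ is a noncompact root. As a dominant weight of $\mathfrak k_1$, it is a nonnegative combination of roots of $\Phi_c^+$. It therefore belongs to $\Phi^+$ and to every $\Psi_i$, a contradiction. ∎

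**Remarks.** By Casselman–Osborne, a totally degenerate limit contributes only to $\mathcal L_{-\rho}$. The theorem applies to this bundle for every invariant complex structure on $\Omega$.

If $G$ is simple of Hermitian type and $r=2$, the same count shows that a nonzero product has degree $d$ and that $\Psi_{2,n}=-\Psi_{1,n}$. The root spaces of $\Psi_{1,n}$ then span a $K$-submodule of $\mathfrak p$, so one factor is holomorphic and the other antiholomorphic. Thus the kind of product studied below is the only possible one.

## 3. Real forms and the Penrose transform

**(3.1)** From now on $\pi=\pi(\lambda,\Phi^+)$ is nonzero, and $G\subset G'$ is a product of pairs of the following kinds.

- (A) $G$ is of Hermitian type and $G'=G\times G$, with opposite complex structures on the two copies of $X$.
- (B) $G=SO_0(p,q)$ and $G'=SU(p,q)$, with $pq$ even and $p+q\geq3$.
- (C) $G=Sp(p,q)$ and $G'=SU(2p,2q)$.

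Write $X'=G'/K'$ for the Hermitian domain of $G'$, with $K=G\cap K'$ and $\mathfrak g'=\mathfrak p^+\oplus\mathfrak k'\oplus\mathfrak p^-$. In each case $G$ is the identity component of the fixed group of an involution $\iota$ which preserves $K'$ and exchanges $\mathfrak p^+$ and $\mathfrak p^-$. This involution is, respectively, the exchange of factors, complex conjugation of matrices, and conjugation by the quaternionic structure.

Two facts follow. The projection $\mathfrak p\to\mathfrak p^+$ is an isomorphism of $K$-modules. Moreover, in the bounded realization $X'\subset\mathfrak p^+$, the involution acts by the antilinear map $z\mapsto\overline{\iota z}$. Hence $X$ is a bounded subset of a real form $E$ of the vector space $\mathfrak p^+$.

Take $H=\lambda+\varepsilon H_0$, with $H_0$ generic in the positive chamber and $\varepsilon>0$ small, and view it as an element of $\mathfrak t$. It is regular in $\mathfrak g'$: this is clear in (A), and in (B) and (C) its eigenvalues in the standard representation are distinct. It determines a Cartan subgroup $T'\subset K'$ containing $T$, and a positive system. We use primes for the associated objects. Since $\mathfrak n$ and $\mathfrak n'$ are the sums of the positive eigenspaces of $\operatorname{ad}H$, we have

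$$\mathfrak n\subset\mathfrak n',\qquad \mathfrak n\cap\mathfrak p\xrightarrow{\ \sim\ }\mathfrak n'\cap\mathfrak p^+ . \tag{2}$$

In particular the natural map $j:\Omega\to\Omega'=G'/T'$ is holomorphic.

Call a character $\nu'$ of $T'$ a *lift* of $\nu$ if it is dominant for $K'$ and restricts to $\nu$ on $T$.

**Lemma 3.** *Lifts exist.*

*Proof.* In case (A), take $(\nu,0)$.

In cases (B) and (C), let $\pm e_1,\dots,\pm e_a$ and $\pm f_1,\dots,\pm f_b$ be the nonzero weights of $T$ on the two blocks of the standard representation. Number them so that the $e_i(H)$ and the $f_i(H)$ form positive decreasing sequences, and write $\nu=\sum m_ie_i+\sum n_if_i$. Dominance for $K$ shows that the two sequences of integers $m_i$ and $n_i$ are nonincreasing.

We claim that $m_a\ge0$. In case (C), and in case (B) with $p$ odd, a positive multiple of $e_a$ is a compact positive root, and the claim follows. In the remaining case, consider the $e_a$-coordinates of the terms of $\nu=\lambda+\rho_n-\rho_c$. That of $\rho_c$ is zero. That of $\lambda$ is nonnegative by the choice of $H$. That of $\rho_n$ is nonnegative because the roots of $\Phi_n^+$ involving $e_a$ are pairs $e_a\pm f_i$, pairs $f_i\pm e_a$, and possibly $e_a$ itself.

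Similarly $n_b\ge0$. Thus $(m_1,\dots,m_a,0,\dots,0;\,n_1,\dots,n_b,0,\dots,0)$ is a lift. ∎

Let $\chi$ be the character of $K'$ on $\det\mathfrak p^+$. It is trivial on $K$, which is connected and acts orthogonally on $\mathfrak p\simeq\mathfrak p^+$. So if $\nu'$ is a lift, every $\nu'+k\chi$ is one too.

**(3.2)** Let $\Gamma'$ be a lattice in $G'$. For a $K'$-dominant character $\nu'$, let $S(\Gamma',\nu')$ be the space of bounded smooth functions on $\Gamma'\backslash G'$ of weight $\nu'$ that are killed by $\mathfrak n'_c\oplus\mathfrak p^-$. By the Borel–Weil theorem these are holomorphic vector-valued modular forms on $X'$. For weights in the discrete series range they are exactly the cusp forms.

By (2), the subalgebra

$$\mathfrak m=\mathfrak n'\cap(\mathfrak k'\oplus\mathfrak p^-)$$

has codimension $d$ in $\mathfrak n'$. It kills every $f\in S(\Gamma',\nu')$. If $\delta$ is the sum of the roots of $\mathfrak n'\cap\mathfrak p^+$, Lemma 1 defines the *Penrose transform*, in its Dolbeault form:

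$$\mathcal P:S(\Gamma',\nu')\longrightarrow H^d(\Gamma'\backslash\Omega',\mathcal L_{\nu'-\delta}),\qquad f\longmapsto[f\,\omega_{\mathfrak m}] .$$

**Proposition 2.** *Let $\nu'$ be a lift of $\nu$, and let $\Gamma\subset\Gamma'$ be a lattice of $G$. Then $j^*\mathcal L_{\nu'-\delta}=\mathcal L_{\lambda-\rho}$ and, with a suitable normalization of $\omega$,*

$$j^*(f\,\omega_{\mathfrak m})=(f|_G)\,\omega .$$

*Proof.* By (2), $\delta$ restricts to $2\rho_n$, and $\mathfrak n/\mathfrak n_c\to\mathfrak n'/\mathfrak m$ is an isomorphism. ∎

The derivatives of $f$ are bounded by elliptic regularity. We therefore have a map

$$j^*\mathcal P:S(\Gamma',\nu')\longrightarrow H^d_{\rm cusp}(\Gamma).$$

**(3.3)** In case (A), write $\mathfrak p=\mathfrak p_+\oplus\mathfrak p_-$ for the complex structure of $X$. Let $S^\pm(\Gamma,\nu_\pm)$ be the bounded functions on $\Gamma\backslash G$ of weight $\nu_\pm$ killed by $\mathfrak n_c\oplus\mathfrak p_\mp$. The same construction gives transforms $\mathcal P^\pm$ of degrees $d_\pm=\dim(\mathfrak n\cap\mathfrak p_\pm)$, with $d_++d_-=d$.

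A lift is now a pair of $K$-dominant weights with $\nu_++\nu_-=\nu$. For $\Gamma'=\Gamma\times\Gamma$ we have $S=S^+\otimes S^-$, and

$$j^*\mathcal P(f_+\otimes f_-)=\mathcal P^+f_+\cup\mathcal P^-f_- . \tag{3}$$

For a totally degenerate limit, the two degrees are $1$ and $1$ for $SU(2,1)$, they are $2$ and $1$ for $Sp(4,\mathbb R)$, and they are $p(p\pm1)/2$ for $SU(p,p)$.

## 4. Poincaré series along a real form

**(4.1)** Let $\kappa(g)\in K'_{\mathbb C}$ be the middle component of $g\in G'$ in the Harish-Chandra decomposition $G'\subset P^+K'_{\mathbb C}P^-$. For a $K'$-dominant character $\nu'$, choose a unit highest weight vector $v$ in the corresponding $K'$-module, and put

$$F_{\nu'}(g)=\langle\kappa(g)v,v\rangle,\qquad h(g)=\chi(\kappa(g)).$$

The function $F_{\nu'}$ has weight $\nu'$ and is killed by $\mathfrak n_c'\oplus\mathfrak p^-$. Also $F_{\nu'+k\chi}=h^kF_{\nu'}$.

We use the standard formulas in the polar coordinates $g=k_1a_tk_2$ attached to strongly orthogonal roots [Sa, Chapter II]. They give

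$$h(g)=\chi(k_1k_2)\prod_i(\cosh t_i)^{-c_i},\qquad c_i>0,$$

and they bound $|F_{\nu'}|$ and the Haar density by powers of $\prod\cosh t_i$. There are three consequences.

- $|h|$ is a function on $X'$. It equals $1$ at the origin, is smaller elsewhere, and tends to $0$ at infinity.
- $h$ is positive on $G$, by the Cartan decomposition and the triviality of $\chi$ on $K$.
- $F_{\nu'+k\chi}\in L^1(G')$ for all large $k$.

We call $\nu'$ *integrable* if $F_{\nu'}\in L^1(G')$.

Let $\mathcal F(\nu')$ be the set of left translates, by elements of $G$, of the functions $g\mapsto P(g\cdot0)F_{\nu'}(g)$, where $P$ is a holomorphic polynomial on $\mathfrak p^+$. The next lemma is classical; compare [BB, §5].

**Lemma 4.** *Let $\nu'$ be integrable and $F\in\mathcal F(\nu')$. Then $F=F*\alpha$ for some $\alpha\in C_c^\infty(G')$, and the series $\Theta F(g)=\sum_{\gamma\in\Gamma'}F(\gamma g)$ belongs to $S(\Gamma',\nu')$. If $\Gamma\subset\Gamma'$ is a lattice of $G$, then*

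$$\sum_{\gamma\in\Gamma'/\Gamma}\int_G|F(\gamma g)|\,dg<\infty, \tag{4}$$

*and for every bounded continuous function $\varphi$ on $\Gamma\backslash G$,*

$$\langle\Theta F|_G,\varphi\rangle=\int_GF\,\overline\varphi+\sum_{\substack{\gamma\in\Gamma'/\Gamma\\ \gamma\notin\Gamma}}\int_GF(\gamma g)\overline{\varphi(g)}\,dg . \tag{5}$$

*Proof.* The function $F$ is a left translate of an integrable function $F_0$ which is $K'$-finite on both sides and has an infinitesimal character. By Harish-Chandra [HC, Theorem 1], $F_0$ is fixed by convolution with a test function on either side. Thus $F=F*\alpha=\beta*F_0$ with $\alpha,\beta\in C_c^\infty(G')$.

The first equality gives locally uniform convergence of the series and its derivatives. The second gives

$$\sum_{\gamma}|F(\gamma g)|\le\int_{G'}|F_0(u)|\sum_\gamma|\beta(\gamma gu^{-1})|\,du .$$

If $B$ is the support of $\beta$, the inner sum has at most $\#(\Gamma'\cap BB^{-1})$ nonzero terms. So the left side is bounded. Integrating over $\Gamma\backslash G$, which has finite volume, and unfolding gives (4) and (5). ∎

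**(4.2)** Now let $\nu'$ be a lift of $\nu$. Let $\mathcal B$ be the space of bounded smooth functions on $G$ of weight $\nu$ killed by $\mathfrak n_c$. It contains every $\mathcal A(\Gamma)$.

The vector $v$ generates a copy of $V_\nu$ under $K$. For $\varphi\in\mathcal B$ and $g\in G$, the Peter–Weyl theorem gives $\varphi(gk)=\langle kv,u\rangle$ for some $u\in V_\nu$. Schur orthogonality then yields

$$\int_KF_{\nu'}(k)\,\overline{\varphi(gk)}\,dk=\frac{\overline{\varphi(g)}}{\dim V_\nu}. \tag{6}$$

**Lemma 5.** *Suppose that $F_{\nu'}|_G\in L^1(G)$. For every nonzero $\varphi\in\mathcal B$ there is $F\in\mathcal F(\nu')$ with $\int_GF\,\overline\varphi\ne0$.*

*Proof.* After a translation we may assume $\varphi(1)\ne0$. The function

$$gK\longmapsto\int_KF_{\nu'}(gk)\overline{\varphi(gk)}\,dk$$

is continuous and integrable on $X$, and by (6) it is nonzero at the origin. It defines a nonzero finite complex measure on the compact set $\overline X\subset E$. Since $E$ is a real form of $\mathfrak p^+$, every complex-valued polynomial on $E$ is the restriction of a holomorphic polynomial. By the Weierstrass theorem, some such polynomial has nonzero integral against this measure. ∎

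## 5. Generation of the cohomology

**(5.1)** For part (ii) of the theorem below, suppose that $G\subset G'$ are the identity components of the real points of $\mathbb Q$-groups $\mathbf G\subset\mathbf G'\subset GL_n$. Let $\Gamma'(N)$ be the group of elements of $G'\cap GL_n(\mathbb Z)$ congruent to $1$ modulo $N$.

This covers every semisimple $\mathbb Q$-group of Hermitian type. Over a totally real field, it also covers special orthogonal groups of quadratic forms (when they have discrete series), and unitary groups of Hermitian forms over totally definite quaternion algebras. In these cases $\mathbf G'$ is the special unitary group obtained by extending scalars to a CM quadratic extension.

**Theorem 2.** *Let $G\subset G'$ be as in (3.1), let $\pi$ be any limit of discrete series of $G$, and let $\nu'$ be a lift of $\nu$. Let $\Gamma\subset\Gamma'$ be lattices of $G$ and $G'$.*

*(i) Suppose that $\gamma X\ne X$ for all $\gamma\in\Gamma'\smallsetminus\Gamma$. Then for all sufficiently large $k$, the map*

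$$j^*\mathcal P:S(\Gamma',\nu'+k\chi)\longrightarrow H^d_{\rm cusp}(\Gamma)$$

*is surjective.*

*(ii) Suppose that $\nu'$ is integrable and that $\Gamma$ is a congruence subgroup of $\mathbf G(\mathbb Q)$ contained in $G\cap\Gamma'(3)$. Then $j^*\mathcal P$ is surjective in weight $\nu'$ for $\Gamma'=\Gamma\cdot\Gamma'(N)$, with $N$ sufficiently divisible.*

*(iii) Suppose that $\nu'$ is integrable. There is a constant $R$, independent of the lattices, such that $j^*\mathcal P$ is surjective in weight $\nu'$ whenever $\operatorname{dist}(\gamma X,X)\ge R$ for all $\gamma\in\Gamma'\smallsetminus\Gamma$.*

*Proof.* By Proposition 2 and $(*)$, we must show that the functionals $\varphi\mapsto\langle f|_G,\varphi\rangle$ separate the points of $\mathcal A(\Gamma)$. This space is finite-dimensional, so a finite separating family remains separating after a small perturbation.

(i) We concentrate a Poincaré series at a point, as in the study of relative Poincaré series of large weight [BPU]. After shifting $k$, we may assume that $\nu'$ is integrable.

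For $\gamma\notin\Gamma$, the intersection $X\cap\gamma X$ is empty or a proper totally geodesic submanifold of $X$. Choose $g_0\in G$ such that $x_0=g_0\cdot0$ avoids all these intersections. Such $g_0$ are dense in $G$.

Apply (4) to the translate by $g_0$ of a large power of $h$. Each coset for which $\gamma X$ passes within distance $1$ of $x_0$ contributes at least a fixed positive amount, so there are finitely many of them. Hence the $\gamma X$ with $\gamma\notin\Gamma$ stay at positive distance from $x_0$, and

$$\theta=\sup_{\gamma\notin\Gamma,\ g\in G}|h(g_0^{-1}\gamma g)|<1 .$$

For large $k$, put $I_k=\int_Gh^k$ and

$$F_k(g)=I_k^{-1}\,(h^kF_{\nu'})(g_0^{-1}g).$$

By (4.1), $I_k^{1/k}\to1$, and the probability measures $I_k^{-1}h^k\,dg$ on $G$ converge to the Haar measure of $K$. The function $F_{\nu'}$ is bounded by Lemma 4. So by (6), the first term of (5) for $F_k$ tends to $\overline{\varphi(g_0)}/\dim V_\nu$. By (4), the remaining sum is $O(\theta^k/I_k)$, which tends to zero. Thus

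$$\langle\Theta F_k|_G,\varphi\rangle\longrightarrow\frac{\overline{\varphi(g_0)}}{\dim V_\nu}.$$

Finitely many such evaluations separate $\mathcal A(\Gamma)$, and (i) follows.

(ii) Let $N=m!$ with $m\geq3$. The groups $\Gamma\cdot\Gamma'(N)$ decrease, and their intersection is $\Gamma$. Indeed, an element of the intersection satisfies the equations of $\mathbf G$ modulo every $N$, so it belongs to $\mathbf G(\mathbb Z)$. It then belongs to $\Gamma$, because $\Gamma$ is a congruence subgroup.

For fixed $F\in\mathcal F(\nu')$, dominated convergence in (4) and (5) gives

$$\langle\Theta F|_G,\varphi\rangle\longrightarrow\int_GF\,\overline\varphi\qquad(m\to\infty).$$

Lemma 5 applies, by (4), and shows that finitely many of these limits separate $\mathcal A(\Gamma)$. Surjectivity for one $N$ implies it for all its multiples.

(iii) Suppose the contrary. We obtain pairs $\Gamma_i\subset\Gamma_i'$ satisfying the distance condition with constants $R_i\to\infty$, and nonzero $\varphi_i\in\mathcal A(\Gamma_i)$ orthogonal to all restrictions. After scaling, and conjugating by elements of $G$, we may assume

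$$\sup|\varphi_i|=1,\qquad|\varphi_i(1)|\ge\tfrac12 .$$

The $\varphi_i$ have a fixed $K$-type and Casimir eigenvalue, so they satisfy a fixed elliptic equation. A subsequence converges locally, with its derivatives, to a nonzero $\varphi\in\mathcal B$. By Lemma 5, choose $F$ with $\int_GF\overline\varphi\ne0$.

Write $F=F*\alpha$ and put $a(u)=\int_G|\alpha(u^{-1}g)|\,dg$. This function is continuous and compactly supported on $G\backslash G'$. It is therefore bounded, and it vanishes unless $u\cdot0$ lies within a fixed distance $r$ of $X$. We have

$$\int_G|F(\gamma g)|\,dg\le\int_{G'}|F(u)|\,a(\gamma^{-1}u)\,du .$$

For $R_i>2r$, the $r$-neighbourhoods of the $\gamma X$, $\gamma\in\Gamma_i'/\Gamma_i$, are disjoint. Hence the sum in (5) has modulus at most

$$\|a\|_\infty\int_{\operatorname{dist}(u\cdot0,\,0)\ge R_i-r}|F(u)|\,du,$$

which tends to zero. The first term of (5) tends to $\int_GF\overline\varphi\neq0$. This contradicts the choice of the $\varphi_i$. ∎

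**(5.2)** We return to case (A), and write $\chi_+$ for the character of $K$ on $\det\mathfrak p_+$.

**Corollary 1.** *Let $G$ be of Hermitian type, $\Gamma$ a lattice and $\pi$ any limit of discrete series. For all sufficiently large $k$, the map*

$$S^+(\Gamma,\nu+k\chi_+)\otimes S^-(\Gamma,-k\chi_+)\longrightarrow H^d_{\rm cusp}(\Gamma),\qquad f_+\otimes f_-\longmapsto\mathcal P^+f_+\cup\mathcal P^-f_-,$$

*is surjective. If $\Gamma$ is cocompact, these products span the whole of $H^d(\Gamma\backslash\Omega,\mathcal L_{\lambda-\rho})$.*

*Proof.* Take $\Gamma'=\Gamma\times\Gamma$. If $(\gamma_1,\gamma_2)$ preserves the diagonal, then $\gamma_1^{-1}\gamma_2$ acts trivially on $X$. It has finite order, so it is the identity. Now apply Theorem 2(i) and (3). ∎

Similarly, part (iii) shows that a single integrable pair of weights works for all cocompact lattices of sufficiently large systole.

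If we allow a finite covering, as Carayol does, the weights can be taken throughout the discrete series range. The proof uses the convergence of Bergman kernels in towers, an idea going back to Kazhdan [Ka].

**Theorem 3.** *Let $G$ be of Hermitian type and $\Gamma$ cocompact. Let $(\Gamma_i)$ be a decreasing sequence of normal subgroups of finite index with trivial intersection. Suppose that $\nu=\nu_++\nu_-$, where $\nu_+$ and $\nu_-$ are the highest weights of the lowest $K$-types of a holomorphic and an antiholomorphic discrete series. For large $i$, the pullback to $\Gamma_i\backslash\Omega$ of every class in $H^d(\Gamma\backslash\Omega,\mathcal L_{\lambda-\rho})$ is a sum of products $\mathcal P^+f_+\cup\mathcal P^-f_-$ with $f_\pm\in S^\pm(\Gamma_i,\nu_\pm)$.*

*Proof.* Let $\mathcal H^\pm\subset L^2(G)$ be the space of functions of weight $\nu_\pm$ killed by $\mathfrak n_c\oplus\mathfrak p_\mp$. Let $e_g^\pm\in\mathcal H^\pm$ and $e_{i,g}^\pm\in S^\pm(\Gamma_i,\nu_\pm)$ represent evaluation at $g$. By the orthogonality relations, $\|e_g^\pm\|^2$ is the formal degree $D_\pm$ of the corresponding discrete series.

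The functions $b_i^\pm(g)=\|e_{i,g}^\pm\|^2$ are $\Gamma$-invariant, and they are uniformly bounded by elliptic regularity. Their means over $\Gamma\backslash G$ are

$$\frac{\dim S^\pm(\Gamma_i,\nu_\pm)}{\operatorname{vol}(\Gamma_i\backslash G)} .$$

The numerator is the multiplicity of the discrete series. So these means tend to $D_\pm$, by the limit formula of DeGeorge and Wallach [DW].

Choose fundamental domains $\mathcal D_i$ for $\Gamma_i$ that eventually contain any given compact set. By elliptic regularity and Fatou's lemma, a sequence of unit vectors in $S^\pm(\Gamma_i,\nu_\pm)$ has a subsequence converging locally uniformly to an element of $\mathcal H^\pm$ of norm at most $1$. Hence $\limsup b_i^\pm(g)\le D_\pm$ for every $g$. It follows that $b_i^\pm\to D_\pm$ in $L^1$, and almost everywhere along a subsequence.

At such a point $g$, any local limit $e$ of the $e^\pm_{i,g}$ satisfies $\|e\|^2\le D_\pm$ and $e(g)=D_\pm$. By the Cauchy–Schwarz inequality, $e=e_g^\pm$. The norms converge as well, so

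$$1_{\mathcal D_i}\,e^\pm_{i,g}\longrightarrow e_g^\pm\quad\text{in }L^2(G).$$

For almost all $g,g'$ and every $\varphi\in\mathcal A(\Gamma)$, we obtain

$$\int_{\Gamma_i\backslash G}e^+_{i,g}\,e^-_{i,g'}\,\overline\varphi\longrightarrow\int_Ge^+_g\,e^-_{g'}\,\overline\varphi .$$

These $e_g^\pm$ span dense subspaces of $\mathcal H^\pm$. For $\nu'=(\nu_+,\nu_-)$, each element of $\mathcal F(\nu')$ restricts to $G$ as a finite sum of products of an element of $\mathcal H^+$ and one of $\mathcal H^-$, and in particular is integrable on $G$. Lemma 5 therefore shows that the limits above separate $\mathcal A(\Gamma)$.

So for some $i$, the products $f_+f_-$ of level $\Gamma_i$ separate $\mathcal A(\Gamma)$. Their averages over $\Gamma/\Gamma_i$ are $\Gamma$-invariant sums of such products and have the same scalar products with $\mathcal A(\Gamma)$. By $(*)$, these averages represent every class of level $\Gamma$. The conclusion persists for larger $i$ by pullback. ∎

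**Final comment.** Theorem 1 and Corollary 1 settle the cup product question for all semisimple groups with a compact Cartan subgroup. The substitute given by Theorem 2 does not cover the non-Hermitian exceptional groups, nor in general the genuine representations of non-Hermitian spin groups.

For congruence subgroups, the spaces $S(\Gamma',\nu')$ are spaces of sections on Shimura varieties and are defined over number fields. We have presented the multiplicity spaces of degenerate limits as quotients of them, through holomorphic operations. We make no claim that the kernels of these maps are rational, and the algebraicity of the Hecke eigenvalues does not follow from our results.
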